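# Hénon Maps without Smooth Generating Partitions

Claude

*Autonomous unpublished manuscript*

## Abstract

A generating partition is a division of phase space into finitely many cells, such that each orbit can be recovered from the sequence of cells that it visits.

Since 1985 such partitions have been sought for the Hénon map by drawing curves through its homoclinic tangencies. We prove that for an open set of parameters, which accumulates at $(a,b)=(1.3924\ldots,0.3)$, no generating partition has piecewise smooth boundary, however many cells are allowed. Every piecewise smooth partition gives a single symbol sequence to an entire horseshoe.

The same holds on an open and dense subset of every Newhouse interval, in every smooth family of area contracting diffeomorphisms of the plane.

We then show that discarding a null set does not help. For these Hénon maps, the measure of maximal entropy of the homoclinic class has no piecewise smooth generator. Krieger's generator theorem therefore has no smooth version, even for quadratic maps of the plane.

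# 1 Introduction

## 1.1 Preamble

The Hénon map is the diffeomorphism of the plane
$$f_{a,b}(x,y)=(a-x^2+by,\ x),\qquad b\neq 0,$$
with classical parameters $a=1.4$ and $b=0.3$. Suppose we cut the plane into finitely many cells and record only which cell an orbit occupies at each time. If this record determines the orbit then the partition is called generating. Questions about periodic orbits and entropy then become questions about strings of symbols.

For the quadratic map $x\mapsto a-x^2$ the natural cut is at the critical point. Grassberger & Kantz (1985) proposed that the corresponding cut for the Hénon map is a curve joining its *primary* homoclinic tangencies. Their proposal underlies the pruning theory of Cvitanović, Gunaratne & Procaccia (1988). Later algorithms estimate a partition from periodic orbits (Davidchack et al. 2000, Plumecoq & Lefranc 2000) or from a time series (Kennel & Buhl 2003).

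Grassberger and Kantz did not specify the regularity of their curve, but the partitions used in practice are bounded by finitely many smooth arcs. This raises a basic existence question.

> *Does every dissipative Hénon map, or at least a typical one, have a generating partition with piecewise smooth boundary?*

In this paper we show that the answer is no.

## 1.2 Earlier work

A uniformly hyperbolic set is expansive, so it is generated by any partition into small cells. Krieger (1970) proved that every ergodic measure of finite entropy has a finite generator, but the cells are merely measurable. For very small $b$ and a positive measure set of $a$, Wang & Young (2001) code the Hénon attractor by cutting it along its critical set, and Boroński & Štimac (2023) develop the pruning theory of this coding. These results do not provide a smooth boundary.

There are also some negative indications. Giovannini & Politi (1992) observed numerically that the line of primary tangencies can jump as the parameters vary. Bowen (1978) proved that hyperbolic automorphisms of the $3$-torus have no smooth *Markov* partitions, although they do have smooth generating partitions. Downarowicz & Newhouse (2005) found that tangencies generically obstruct principal symbolic extensions in finite smoothness. That obstruction is absent for $C^\infty$ maps (Boyle, Fiebig & Fiebig 2002), so it says nothing about the Hénon family. We know of no earlier result that excludes piecewise smooth generating partitions for dissipative Hénon maps.

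## 1.3 The remainder of the paper

Section 2 collects definitions and the published theorems that we need. Section 3 states our results and outlines the argument. Section 4 contains the proofs, and Section 5 describes what remains open.

# 2 Background

All maps are $C^\infty$ diffeomorphisms of $\mathbb R^2$, and two maps are *close* if they are $C^\infty$ close on a large disc. A map is *area contracting* if $|\det Df|<1$ everywhere. The letters $C,c>0$ and $\theta\in(0,1)$ denote constants that may change from line to line.

## 2.1 Partitions

**Definition 2.1.** (Piecewise smooth partition) A *smooth arc* is the image of a $C^\infty$ map $\gamma:[0,1]\to\mathbb R^2$ whose derivative does not vanish on $(0,1)$. A finite partition $\mathcal P$ of the plane is *piecewise smooth* if, within each disc, the boundaries of its cells lie in a finite union $\Gamma$ of smooth arcs.

This includes every partition defined by finitely many polynomial or analytic inequalities. We always work well inside one large disc, so we treat $\Gamma$ as fixed. A small disc that misses $\Gamma$ lies in a single cell.

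**Definition 2.2.** (Generating) The *itinerary* of $x$ is the sequence of cells containing $f^jx$ for $j\in\mathbb Z$. The partition is *generating* on an invariant set if distinct points of that set have distinct itineraries. It is generating for an invariant measure if this holds on a set of full measure.

## 2.2 Horseshoes and tangencies

A *horseshoe* is a Cantor set that is invariant, hyperbolic, transitive and locally maximal. Two horseshoes or saddles are *related* if the stable manifolds of each cross the unstable manifolds of the other transversally. The *homoclinic class* $H(p)$ of a saddle fixed point $p$ is the closure of its transverse homoclinic points. It contains every horseshoe related to $p$. We use the same letter for a hyperbolic object and for its continuation to nearby maps.

**Theorem 2.3.** Let $\Lambda$ be a horseshoe of $f$.

1. $\Lambda$ has Markov partitions into disjoint compact rectangles of arbitrarily small diameter. We call the rectangles visited by a point its *symbols*. Two points with the same symbols at times $|i|\le n$ are within $C\theta^n$. Two points within $s$ have the same symbols at times $|i|\le c\log(1/s)-C$.
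2. The local stable and unstable manifolds have uniformly bounded derivatives of each order, and iteration along them has bounded distortion.
3. Two related horseshoes are contained in a third.
4. Near $\Lambda$ there are $Df$-invariant line fields $\vartheta^u$ and $\vartheta^s$, tangent to the local unstable and stable manifolds. They are $C^1$, and they vary continuously with $f$ in the $C^1$ topology. If $f$ is area contracting then $\vartheta^s$ is $C^2$.

*Proof.* See Newhouse (1979) and Palis & Takens (1993, Chapter 4 and Appendices 1 and 2). For the last claim, let $\lambda<1<\sigma$ be the local rates in an adapted metric. The graph transform that defines $\vartheta^s$ contracts angles by $\lambda/\sigma$, and $(\lambda/\sigma)\sigma^2=\lambda\sigma<1$. So the section theorem of Hirsch, Pugh & Shub (1977) applies in class $C^2$. ∎

**Definition 2.4.** (Newhouse interval) Let $(f_t)$ be a smooth family with a saddle fixed point $p$. A tangency between a stable and an unstable curve is *generic* if it is quadratic and the curves pass through each other with non-zero speed as $t$ varies. A *Newhouse interval* is an open interval containing a dense set of parameters at which $W^u(p)$ and $W^s(p)$ have a generic tangency.

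**Definition 2.5.** (Thickness) A *gap* of a Cantor set $K\subset\mathbb R$ is the closure of a component of $\mathbb R\setminus K$, so two of the gaps are unbounded. The *thickness* of $K$ is the infimum of $\operatorname{dist}(G,G')/\min(|G|,|G'|)$ over distinct gaps that are not both unbounded. On a curve we use arc length.

**Theorem 2.6.** (Newhouse 1979, Robinson 1983) Let $(f_t)$ be a smooth area contracting family, and suppose $W^u(p)$ and $W^s(p)$ have a generic tangency at $t_0$.

1. There are Newhouse intervals arbitrarily close to $t_0$.
2. For each $\tau>0$ there is $t_1$, arbitrarily close to $t_0$, such that $f_{t_1}$ has a horseshoe $\Lambda_2$ related to $p$ with the following properties. Some unstable arc meets $\Lambda_2$ in a Cantor set $K$ whose thickness exceeds $\tau$ for all maps close to $f_{t_1}$. At $t_1$ the curve $W^u(p)$ has a generic tangency with the stable manifold of a point $\zeta_0\in K$.

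*Proof.* See Palis & Takens (1993, Chapter 6 and Appendix 4). Accounts for one-parameter families appear in Kiriki, Li & Soma (2010, Section 4) and Berger & Biebler (2023, Section 2). The inclination lemma allows the two tangent leaves to be chosen as stated. ∎

# 3 Summary of novel results

We will show that piecewise smooth partitions fail in the following strong sense.

**Definition 3.1.** (Hidden horseshoe property) The pair $(f,p)$ has the *hidden horseshoe property* if, for every piecewise smooth partition $\mathcal P$, there are $N\ge1$ and a compact set $X\subset H(p)$ such that

- $X$ is a hyperbolic set of $f^N$, on which $f^N$ is conjugate to the full shift on two symbols;
- the orbits of points of $X$ never meet $\Gamma$;
- all points of $X$ have the same itinerary.

In particular no piecewise smooth partition is generating on $H(p)$, and each one gives the same itinerary to infinitely many periodic orbits.

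**Theorem 3.2.** Let $I$ be a Newhouse interval for a saddle fixed point $p$ of a smooth area contracting family $(f_t)$. For $t$ in an open and dense subset of $I$, the map $f_t$ and all maps close to it have the hidden horseshoe property.

The horseshoe $X$ depends on the partition, so one might hope to remove the difficulty by discarding a null set. The next result rules this out for the measure of maximal entropy. We say that $H(p)$ is *confined* if $f$ agrees near $H(p)$ with a $C^\infty$ diffeomorphism of the sphere for which $p$ has the same homoclinic class.

**Theorem 3.3.** Suppose $(f,p)$ has the hidden horseshoe property and $H(p)$ is confined. Then no piecewise smooth partition is generating for the measure of maximal entropy of $H(p)$.

**Corollary 3.4.** There is an open set of parameters $(a,b)$, whose closure contains $(1.3924\ldots,0.3)$ and $(2,0)$, for which the Hénon map satisfies the conclusions of Theorems 3.2 and 3.3.

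*Proof.* For $b$ near $0.3$ the family $a\mapsto f_{a,b}$ has a generic homoclinic tangency of a fixed point at $a=1.3924198\ldots$ (Fornæss & Gavosto 1999, Arai & Mischaikow 2006). For every small $b>0$ it has one near $a=2$ (Kiriki, Li & Soma 2010). Theorems 2.6 and 3.2 now give the open set.

It remains to check that $H(p)$ is confined when $0<b<1$. Take $\varrho$ large, so that all bounded orbits lie in $|x|<\varrho$. Outside $[-\varrho,\varrho]$ replace $a-x^2$ by a bounded smooth function that is at most $a-\varrho^2$. For large $M$ the new map sends $[-M,\varrho]\times[-M-1,\varrho+1]$ into its interior, so its restriction to this rectangle extends to the sphere. An orbit in the rectangle that reaches $x\le-\varrho$ stays there. The homoclinic points of $p$ are therefore unchanged. ∎

A quadratic tangency has pairs of nearby orbits beside it that are asymptotic in both time directions. A generating partition must cut every such pair at some time. We defeat this requirement in four stages.

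1. Area contraction makes $\vartheta^s$ twice differentiable, while a nearby tangency forces $\vartheta^u$ to be rougher. The curve on which the two fields agree therefore cannot be $C^2$.
2. Thickness gives a robust Cantor set $T$ of true tangencies on this curve, which meets each $C^2$ arc in only countably many points. So almost every orbit from $T$ misses $\Gamma$ at each fixed time.
3. A polynomial interpolation argument shows that almost every orbit from $T$ approaches $\Gamma$ at most polynomially fast. The pairs beside it converge exponentially fast, so they are never cut.
4. We close up an uncut pair to form a horseshoe.

Some of these ideas have precedents. The limited regularity of invariant directions is classical (Hasselblatt 1994), and the same mechanism limits the smoothness of generalised synchronisation (Hunt, Ott & Yorke 1997). Large intersections of thick Cantor sets were studied by Hunt, Kan & Yorke (1993). The measure that we put on $T$ satisfies a decay condition of the kind used by Kleinbock, Lindenstrauss & Weiss (2004).

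# 4 Novel results in detail

## 4.1 A rough unstable direction

Let $\Lambda_1$ be a horseshoe of an area contracting map. We regard $\vartheta=\vartheta^u$ as an angle modulo $\pi$, and let $v(x)$ be a unit vector in this direction. For nearby points define
$$R(x,x')=\vartheta(x')-\vartheta(x)-D\vartheta(x)(x'-x),\qquad d(x,x')=|v(x)\wedge(x'-x)|,\qquad Q=\frac{|R|}{d^2}.$$
If $\vartheta$ were $C^2$ then $Q$ would be bounded on chords transverse to $v$. The first lemma says that one backward step multiplies $Q$ by roughly the Jacobian.

**Lemma 4.1.** There are a cone field $\mathcal C$ about the stable directions near $\Lambda_1$, and constants $\varepsilon,C_1>0$ and $\rho\in(0,1)$, with the following property. Call $(x,x')$ *admissible* if $\operatorname{dist}(x,\Lambda_1)<\varepsilon$, $0<|x-x'|<\varepsilon$ and $x'-x\in\mathcal C(x)$. Every admissible pair satisfies $f^{-1}x'-f^{-1}x\in\mathcal C(f^{-1}x)$ and
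$$Q(f^{-1}x,f^{-1}x')\le\rho\,Q(x,x')+C_1. \tag{1}$$
The same cones and constants work for all nearby maps.

*Proof.* Choose a continuous cone field, strictly invariant under $Df^{-1}$, that makes a definite angle with $v$. The claim about chords holds for small $\varepsilon$. Write $g=f^{-1}$ and $u=x'-x$, so that $|u|\le Cd(x,x')$.

Let $G(x,\cdot)$ be the action of $Dg(x)$ on directions. Then $\vartheta(gx)=G(x,\vartheta(x))$, and $\partial_\vartheta G=\det Dg/|Dg\,v|^2$. Since $G$ is smooth and $\vartheta$ is Lipschitz,
$$\vartheta(gx')-\vartheta(gx)=\partial_xG\,u+\partial_\vartheta G\,\big(\vartheta(x')-\vartheta(x)\big)+O(|u|^2).$$
Differentiating the invariance equation gives
$$D\vartheta(gx)(gx'-gx)=\partial_xG\,u+\partial_\vartheta G\,D\vartheta(x)u+O(|u|^2).$$
We subtract these, and compute the wedge product directly, to obtain
$$R(gx,gx')=\frac{\det Dg}{|Dg\,v|^2}R(x,x')+O(|u|^2),\qquad d(gx,gx')=\frac{|\det Dg|}{|Dg\,v|}d(x,x')+O(|u|^2). \tag{2}$$
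Hence $Q(gx,gx')\le(1+C\varepsilon)\,|\det Df(gx)|\,Q(x,x')+C$. This is (1) when $\varepsilon$ is small. The constants depend only on $C^3$ bounds for $f^{\pm1}$ and a $C^1$ bound for $\vartheta$, so they are locally uniform. ∎

**Definition 4.2.** (Rough) A horseshoe $\Lambda_1\ni p$ is *rough* if it contains a homoclinic point $q$ of $p$ such that $Q(p,f^nq)\to\infty$ as $n\to\infty$.

**Lemma 4.3.** Suppose $p$ has a generic homoclinic tangency at $t_0$ in an area contracting family. Then $f_t$ has a rough horseshoe for all $t$ in an open interval with endpoint $t_0$.

*Proof.* Take coordinates near $p$, smooth in $t$, in which $W^u_{\rm loc}(p)$ and $W^s_{\rm loc}(p)$ are the $x$ and $y$ axes. Then
$$f(0,y)=(0,\phi(y)),\qquad Df(0,y)=\begin{pmatrix}A(y)&0\\ B(y)&\phi'(y)\end{pmatrix},$$
where $A(0)=\sigma$ and $\phi'(0)=\lambda$ are the eigenvalues at $p$, and $B(0)=0$. A line of slope $e$ at $(0,y)$ is sent to a line of slope $(B+\phi'e)/A$.

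Let $q=(0,y_0)$ be a transverse homoclinic point. Write $f^nq=(0,y_n)$, and let $e_n$ be the slope of $W^u(p)$ there. Put $\kappa=B'(0)/(\lambda\sigma-\lambda)$ and $r_n=e_n-\kappa y_n$. This choice of $\kappa$ cancels the linear term in the recursion for the slopes, leaving
$$r_{n+1}=\frac{\phi'(y_n)}{A(y_n)}\,r_n+O(y_n^2).$$
The product $\Pi_n=\prod_{i<n}\phi'(y_i)/A(y_i)$ satisfies $|\Pi_n|\asymp|\lambda/\sigma|^n$, and $|y_n|\asymp|\lambda|^n|y_0|$. So
$$\Big|\frac{r_n}{\Pi_n}-r_0\Big|\le C\sum_{i\ge0}|\lambda\sigma|^i\le C_2, \tag{3}$$
where $C_2$ is independent of $q$ and of $t$ near $t_0$.

We may assume that the tangency lies on $W^s_{\rm loc}(p)$. On one side of $t_0$ it unfolds into transverse homoclinic points whose slopes $e_0$ tend to infinity as $t\to t_0$. So $|r_0|>C_2$ for $t$ close to $t_0$ on that side. Then (3) gives $|r_n|\asymp|\lambda/\sigma|^n$, and hence
$$r_n/y_n\to0,\qquad |r_n|/y_n^2\asymp|\lambda\sigma|^{-n}\to\infty .$$

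Let $\Lambda_1$ be a horseshoe containing $p$ and $q$. The first limit shows that $\kappa$ is the derivative at $p$, along the $y$ axis, of the slope of $\vartheta^u$. So $r_n$ is the Taylor remainder of $\vartheta^u$ in these coordinates, up to $O(y_n^2)$. The computation (2) applies equally to a change of coordinates, and it gives $Q(p,f^nq)\ge c|r_n|/y_n^2-C\to\infty$. ∎

Next we select a Cantor set of unstable leaves in which every two nearby leaves witness the roughness.

**Lemma 4.4.** Let $\Lambda_1$ be rough. There are $\beta,\varepsilon'>0$ and an embedding $\xi:\{0,1\}^{\mathbb N}\to\Lambda_1\cap W^s_{\rm loc}(p)$, with $\xi(000\ldots)=p$, such that the following hold for all nearby maps.

**(i)** For a finite word $u$, let $I_u$ be the smallest arc of $W^s_{\rm loc}(p)$ containing the images of all sequences that begin with $u$. Then $|I_{u0}|$, $|I_{u1}|$ and $\operatorname{dist}(I_{u0},I_{u1})$ are all at least $2\beta|I_u|$.

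**(ii)** Suppose $\omega$ and $\omega'$ first differ in place $n$, with $\omega_n=0$ and $\omega'_n=1$. Let $z\in W^u_{\varepsilon'}(\xi(\omega))$ and $z'\in W^u_{\varepsilon'}(\xi(\omega'))$ satisfy $z'-z\in\mathcal C(z)$. If $n$ is large then $Q(z,z')\ge\rho^{-n}$.

*Proof.* Put $C_0=C_1/(1-\rho)$. Replacing $q$ by a forward image, we may assume that $Q(p,q)>C_0+2$ and that $|p-q|$ is much smaller than $\varepsilon$. Choose small disjoint discs $U_p$ and $U_q$ about these points such that $Q>C_0+1$ on $U_p\times U_q$ for all nearby maps.

Fix a Markov partition of $\Lambda_1$, and let $o$ be the symbol of $p$. We may assume that $q$ has the symbol $o$ at all times $i\ge0$. Let $s_1,s_2,\ldots$ be its symbols at times $-1,-2,\ldots$, which are eventually equal to $o$. For a large integer $L$ define
$$V_0=o^{2L},\qquad V_1=o^L s_1\cdots s_L .$$
Let $\xi(\omega)$ be the point with the symbol $o$ at all times $i\ge0$, whose symbols at times $-1,-2,\ldots$ spell $V_{\omega_1}V_{\omega_2}\cdots$.

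Let $k=(2n-1)L$. If $L$ is large, then $f^{-k}\xi(\omega)$ is as close as we like to $p$ when $\omega_n=0$, and to $q$ when $\omega_n=1$. For sequences beginning with a given word $u$ of length $n-1$, these points lie on one local stable manifold. So $f^{-k}I_{u0}\subset U_p$ and $f^{-k}I_{u1}\subset U_q$. Each of these two arcs has length at least $c(L)>0$, because it contains points whose symbols differ within $3L$ backward steps. Bounded distortion now gives (i).

For (ii), choose $\varepsilon'$ so that the backward orbits of $z$ and $z'$ stay within $\varepsilon/4$ of those of $\xi(\omega)$ and $\xi(\omega')$. For $0\le i\le k$, contraction along stable manifolds gives
$$|f^{-i}\xi(\omega)-f^{-i}\xi(\omega')|\le C|p-q|\le\varepsilon/4 .$$
By induction the pairs $(f^{-i}z,f^{-i}z')$ are admissible for $0\le i\le k$. When $n$ is large the last pair lies in $U_p\times U_q$. Iterating (1) we find
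$$C_0+1<Q(f^{-k}z,f^{-k}z')\le\rho^kQ(z,z')+C_0,$$
so $Q(z,z')\ge\rho^{-k}\ge\rho^{-n}$. ∎

## 4.2 A Cantor set of tangencies

We now make a Cantor set of these leaves tangent to stable leaves of a thick horseshoe.

**Theorem 4.5.** Let $I$ be a Newhouse interval of an area contracting family. For a dense set of $t\in I$, every map close to $f_t$ has a horseshoe $\Lambda\ni p$ and a Cantor set $T\subset\mathbb R^2$, carrying a probability measure $m$, with the following properties.

**(A)** There are an integer $n_1$ and bi-Lipschitz maps $\xi,\zeta:T\to\Lambda$, with images in one stable arc and one unstable arc respectively, such that $z\in W^u_{\rm loc}(\xi(z))$ and $f^{n_1}z\in W^s_{\rm loc}(\zeta(z))$.

**(B)** There is $\alpha>0$ such that $m(B(z,sr))\le Cs^\alpha\,m(B(z,r))$ for all $z\in T$ and $r,s\in(0,1]$.

**(C)** $T$ meets each embedded $C^2$ arc in a countable set.

**(D)** Let $z,z'\in T$ be distinct and close. After exchanging them if necessary, there are two distinct points $x^\pm$ at which $W^u(z)$ crosses $W^s(z')$ transversally, and
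$$|f^{-j}x^\pm-f^{-j}z|+|f^jx^\pm-f^jz'|\le C\theta^j|z-z'|^{1/2}\qquad(j\ge0).$$

*Proof.* **Step 1. The parameters.** By Lemma 4.3, each subinterval of $I$ contains an open set of parameters with a rough horseshoe. Among them choose a parameter $t_0$ at which $p$ has a generic tangency. Fix $\Lambda_1$, $\beta$ and $\varepsilon'$ as in Lemma 4.4.

Now apply Theorem 2.6 with $\tau=\beta^{-3}$. We obtain $t_1$, $\Lambda_2$, $K$ and $\zeta_0$, with $t_1$ so close to $t_0$ that Lemma 4.4 still applies. Let $\Lambda$ be a horseshoe containing $\Lambda_1$ and $\Lambda_2$.

**Step 2. The curve of tangencies.** Let $z_0$ be the point at which $W^u(p)$ touches $W^s(\zeta_0)$. Replacing $z_0$ by a backward image, we may assume $z_0\in W^u_{\varepsilon'/2}(p)$. Choose $n_1$ so that $f^{n_1}z_0$ lies on the local stable manifold of $\zeta_0$, and use $f^{n_1}$ to pull the field $\vartheta^s$ of $\Lambda_2$ back to a neighbourhood of $z_0$.

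Let $\Delta=\vartheta^u-\vartheta^s$, where $\vartheta^u$ is the field of $\Lambda_1$. The derivative of $\Delta$ along the common tangent at $z_0$ is the difference between the curvatures of the two leaves, which is not zero. So near $z_0$ the set $\ell=\{\Delta=0\}$ is a $C^1$ arc transverse to both fields. Moving $z_0$ further back and shortening $\ell$, we may assume that all chords of $\ell$ lie in the cones $\mathcal C$.

Slide a point of $W^s_{\rm loc}(p)$ along $\vartheta^u$ to $\ell$, apply $f^{n_1}$, and slide along $\vartheta^s$ to $W^u(\zeta_0)$. This defines a $C^1$ diffeomorphism $\Phi$ from a neighbourhood of $p$ in $W^s_{\rm loc}(p)$ into $W^u(\zeta_0)$, which varies continuously with the map. On a smaller neighbourhood $|\Phi'|$ varies by a factor of less than $2$, for all maps close to $f_{t_1}$.

From now on we consider only words $u$ that begin with many zeros, and we put $J_u=\Phi(I_u)$. By Lemma 4.4,
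$$|J_{u0}|,\ |J_{u1}|,\ \operatorname{dist}(J_{u0},J_{u1})\ \ge\ \beta|J_u|. \tag{4}$$
The interval $J_u$ is shorter than the diameter of $K$, and the thickness of $K$ exceeds $\beta^{-3}$. Therefore
$$J_u\text{ meets at most one gap of }K\text{ of length at least }\beta^3|J_u|. \tag{5}$$
We call $u$ *safe* if every gap that meets $J_u$ is shorter than $\beta|J_u|$.

**Step 3. A first safe word.** The tangency is generic, so there are $t_-<t_1<t_+$, close to $t_1$, at which $\Phi(p)$ lies on opposite sides of $\zeta_0$. Take $u=0^n$ with $n$ so large that, at $t_-$ and at $t_+$, the interval $J_u$ does not contain $\zeta_0$.

Suppose $u$ is unsafe throughout $[t_-,t_+]$. By (5), for each $t$ exactly one gap of length at least $\beta|J_u|$ meets $J_u$. The set of $t$ for which this is the continuation of a given gap is closed, and only finitely many gaps are ever long enough. Since $[t_-,t_+]$ is connected, it is the same gap for all $t$. But a gap stays on one side of $\zeta_0\in K$, so it cannot meet $J_u$ at both $t_-$ and $t_+$.

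Hence $u$ is safe for some $t\in[t_-,t_+]$. Safety is an open condition on the map, so $u$ is safe for all maps close to this $f_t$. We fix such a map.

**Step 4. A tree of safe words.** Let $u$ be safe. By (5), at most one gap of length at least $\beta^3|J_u|$ meets $J_u$. It is shorter than $\beta|J_u|$, so by (4) it misses $J_{ui}$ for some $i\in\{0,1\}$. Both $J_{ui0}$ and $J_{ui1}$ have length at least $\beta^2|J_u|$. So $ui0$ and $ui1$ are safe, and we call them the children of $u$.

Repeating this gives a binary tree of safe words. If $\omega$ is an infinite branch then $\Phi(\xi(\omega))$ lies in $K$, because a gap containing it would be shorter than every interval $J_u$ along the branch. Let $T$ be the set of points at which the local unstable manifolds of these points $\xi(\omega)$ meet $\ell$. The two holonomies give (A).

Let $m$ divide the mass of each word equally between its children. By (4), the length of a child is between $\beta^2$ and $1-\beta$ times that of its parent. Siblings are separated by at least $\beta^2$ times the length of their parent. Consequently a ball of radius $r\le\operatorname{diam}T$ centred on $T$ contains the piece of $T$ given by one word, and meets $T$ only within the piece given by another, where both pieces have size comparable to $r$. The mass halves in each generation, and (B) follows.

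**Step 5. Properties (C) and (D).** Let $\gamma$ be a compact embedded $C^2$ arc, and let $z,z'$ be accumulation points of $T\cap\gamma$. Since $\Delta$ vanishes on $T$, the derivative $D\Delta(z)$ annihilates the tangent to $\gamma$ at $z$. So
$$\Delta(z')-\Delta(z)-D\Delta(z)(z'-z)=O(|z-z'|^2).$$
The Taylor remainder of the $C^2$ field $\vartheta^s$ obeys the same bound, and hence so does that of $\vartheta^u=\vartheta^s+\Delta$. Thus $Q(z,z')$ and $Q(z',z)$ are bounded by a constant depending on $\gamma$.

By Lemma 4.4(ii), distinct accumulation points cannot then be arbitrarily close. So there are finitely many of them, and $T\cap\gamma$ is countable. This proves (C).

Near $z_0$ the integral curves of $\vartheta^s$ are the level sets of a $C^2$ function $\psi$ with non-zero gradient, and $\psi$ is injective on $\ell$. The tangency is quadratic, so after changing the sign of $\psi$ its second derivative along nearby unstable leaves is at least $c>0$. Along $W^u(z)$ the minimum of $\psi$ is attained at $z$.

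Order the points so that $\psi(z')>\psi(z)$. Then $W^u(z)$ crosses the level set of $z'$ transversally at two points within $C|z-z'|^{1/2}$ of $z$. Contraction along the leaves gives (D). ∎

## 4.3 Random orbits avoid smooth curves

From now on we fix a map as in Theorem 4.5, a fine Markov partition of $\Lambda$, and a finite union $\Gamma$ of smooth arcs. Property (C) keeps a typical orbit from $T$ off $\Gamma$ at each fixed time, but we also need to know how closely it can approach $\Gamma$ at late times. The measure $m$ is not invariant, so ergodic theorems are not available. We use only that the next few symbols can never be predicted from the earlier ones.

**Lemma 4.6.** Let $z$ have law $m$, and let $(w_i)$ be the symbols of $\zeta(z)$. For all $i\ge0$, all $n\ge1$ and every word $V$ of length $n$,
$$\mathbb P\big(w_{i+1}\cdots w_{i+n}=V\ \big|\ w_l,\ l\le i\big)\le C\theta^n. \tag{6}$$
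The symbols of $\xi(z)$ satisfy the same estimate with time reversed.

*Proof.* For $x\in\zeta(T)$ put $r_i=\|Df^i|_{E^u(x)}\|^{-1}$, so that $r_{i+n}\le C\theta^nr_i$. Consider the set of points of $\zeta(T)$ that have the same symbols as $x$ up to time $i$. By bounded distortion it lies within $Cr_i$ of $x$. It contains all points of $\zeta(T)$ within $cr_i$ of $x$, because the rectangles are disjoint. So (6) follows from (A) and (B). The argument for $\xi$ is the same. ∎

**Definition 4.7.** (Unpredictable) A random point of $\Lambda$ is *unpredictable to depth $k$* if its symbols satisfy (6) for $-k\le i\le0$ and $1\le n\le k$.

**Lemma 4.8.** There are constants $A$ and $C$, depending only on $f$, $\Lambda$, $\Gamma$ and the constants in (6), such that every point $x$ that is unpredictable to depth $k$ satisfies
$$\mathbb P\big(\operatorname{dist}(x,\Gamma)\le k^{-A}\big)\le Ck^{-2}.$$
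The same holds with time reversed.

*Proof.* We may assume that $k$ is large and that $\Gamma$ is a single arc $\gamma$. The past symbols $(w_i)_{i\le0}$ determine an unstable arc $W$, of fixed small length, whose middle half contains $x$.

There is $\eta>0$ such that, for any point $y$ and any $s>0$ with $\log(1/s)\le ck$,
$$\mathbb P\big(W\text{ meets }B(y,s)\big)\le Cs^\eta,\qquad \mathbb P\big(x\in B(y,s)\ \big|\ w_l,\ l\le0\big)\le Cs^\eta. \tag{7}$$
Indeed, two arcs that meet $B(y,s)$ shrink and stay together for $c\log(1/s)$ backward steps. So the first event prescribes a block of $c\log(1/s)-C$ past symbols. The second event prescribes a block of future symbols of the same length. In both cases we apply (6).

Fix an integer $M\ge\max(2,2/\eta)$, and put $\delta=k^{-2}$ and $r=\delta^{M^2}$. Cut $[0,1]$ into $k^2$ intervals of length $\delta$. For one such interval $J$, let $Z$ be the set of $t\in J$ for which $\gamma(t)$ is within $r$ of the middle half of $W$. This set depends only on the past. There are two cases.

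*The set $Z$ contains $M$ points that are mutually at least $\delta^M$ apart.* The signed distance $\varphi(t)$ from $\gamma(t)$ to $W$ is then defined on all of $J$, and $|\varphi^{(M)}|\le C$ by Theorem 2.3. Lagrange interpolation at the $M$ points gives
$$\sup_J|\varphi|\le Mr\,\delta^{-(M-1)^2}+C\delta^M\le C\delta^M .$$
So $W$ passes within $C\delta^M$ of the image under $\gamma$ of the left endpoint of $J$. By (7), this case has probability at most $C\delta^{M\eta}$.

*The set $Z$ contains no such points.* Then it is covered by fewer than $M$ intervals of radius $\delta^M$. If $x$ is within $r$ of $\gamma(J)$, it must lie within $C\delta^M$ of one of fewer than $M$ points determined by the past. By (7), this also has probability at most $C\delta^{M\eta}$.

Summing over $J$ gives $\mathbb P(\operatorname{dist}(x,\gamma)\le r)\le Ck^2\delta^{M\eta}\le Ck^{-2}$, so we may take $A=2M^2$. Area contraction was not used, so the proof also applies to $f^{-1}$. ∎

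**Corollary 4.9.** For $m$-almost every $z$ there is $c(z)>0$ such that
$$\operatorname{dist}(f^jz,\Gamma)\ge c(z)(1+|j|)^{-A}\qquad\text{for all }j\in\mathbb Z. \tag{8}$$

*Proof.* By Lemma 4.6, the point $f^j\zeta(z)$ is unpredictable to depth $j$. Lemma 4.8 and the Borel–Cantelli lemma show that, almost surely, it is further than $j^{-A}$ from $\Gamma$ for all large $j$. By (A) it is within $C\theta^j$ of $f^{j+n_1}z$. The same reasoning with $\xi$ deals with large negative times.

For each fixed $j$, the set $f^{-j}\Gamma$ is a countable union of embedded $C^2$ arcs and points. By (C) it meets $T$ in a countable set, and by (B) this set is $m$-null. ∎

## 4.4 A hidden horseshoe

To close up an orbit we need a route from the future of one tangency to the past of another that also avoids $\Gamma$. We increase $A$ if necessary.

**Lemma 4.10.** For $(m\times m)$-almost every $(z,z')$ there are infinitely many $k$ with the following property. There is an orbit segment $y_0,\ldots,y_{N'}$ in $\Lambda$ such that
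$$|y_0-f^k\zeta(z')|\le C\theta^k,\qquad |y_{N'}-f^{-k}\xi(z)|\le C\theta^k,\qquad \operatorname{dist}(y_i,\Gamma)>k^{-A}\ \text{ for all }i.$$

*Proof.* The horseshoe $\Lambda$ contains a fixed point, so it is mixing. There is therefore $n_0$ such that any two symbols can be joined in exactly $n_0$ steps, and we fix one joining word for each pair. Let $y\in\Lambda$ be the random point whose symbol at time $i$ is

- the symbol of $\zeta(z')$ at time $i+2k+n_0$, if $i\le-n_0$;
- the symbol of $p$, if $i=0$;
- the symbol of $\xi(z)$ at time $i-2k-n_0$, if $i\ge n_0$;

with the joining words in between. Its symbols at times $i\le0$ depend only on $z'$, and those at times $i\ge0$ depend only on $z$.

Let $-2k-n_0\le i\le0$ and $n\le k$. Condition on the symbols of $y$ up to time $i$, and prescribe the next $n$. This prescribes the next $n_-$ symbols of $\zeta(z')$ and a block of $n_+$ past symbols of $\xi(z)$, where $n_-+n_+\ge n-2n_0$. Since $z$ and $z'$ are independent, Lemma 4.6 bounds the conditional probability by $C\theta^{n_-}\cdot C\theta^{n_+}\le C\theta^n$.

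So $f^jy$ is unpredictable to depth $k$ for $-k-n_0\le j\le0$, with constants independent of $k$. By symmetry the same holds with time reversed for $0\le j\le k+n_0$. By Lemma 4.8, with probability at least $1-C/k$ all the points $f^jy$ with $|j|\le k+n_0$ are further than $k^{-A}$ from $\Gamma$. Almost surely this happens for infinitely many $k$.

These points form the required segment. Its first point has the same symbols as $f^k\zeta(z')$ at times $|i|\le k$, and likewise for its last point and $f^{-k}\xi(z)$. ∎

*Proof of Theorem 3.2.* It is enough to show that a map as in Theorem 4.5 has the hidden horseshoe property. Let $\mathcal P$ be piecewise smooth, with boundaries in $\Gamma$.

Choose a small $c>0$ such that (8) holds with $c(z)=c$ on a set of positive measure. Since $m$ has no atoms, this set contains distinct points $z,z'$, as close as we like, for which Lemma 4.10 holds in both orders. Order them as in (D), and let $x^\pm$ be the two crossing points.

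Let $D_j$ be the open disc of radius $c(1+|j|)^{-A}$ centred at $f^jz$ if $j<0$, and at $f^jz'$ if $j\ge0$. Each $D_j$ misses $\Gamma$, so it lies in one cell. By (D), if $z$ and $z'$ are close enough then for every $j\in\mathbb Z$ both points $f^jx^\pm$ lie in the concentric disc of half the radius. In particular $x^+$ and $x^-$ have the same itinerary.

The crossings are transverse, so the union $\Lambda'$ of $\Lambda$ with the orbits of $x^\pm$ is a compact hyperbolic set. Take a large $k$ from Lemma 4.10 and form the two blocks
$$B^\pm=\big(f^{-k}x^\pm,\ \ldots,\ f^{k+n_1-1}x^\pm,\ y_0,\ \ldots,\ y_{N'-1}\big),$$
which have a common length $N$. By (A), (D) and Lemma 4.10, any bi-infinite concatenation of these blocks is a pseudo-orbit in $\Lambda'$ with jumps of size at most $C\theta^k$. By the Lipschitz shadowing lemma (Pilyugin 1999) it is shadowed within $C\theta^k$ by a unique orbit, where $C$ does not depend on $k$.

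We choose $k$ so large that
$$C\theta^k<\min\Big\{k^{-A},\ \ \tfrac c2(1+k+n_1)^{-A},\ \ \tfrac12|x^+-x^-|\Big\}.$$
Let $X$ be the set of initial points of the shadowing orbits. The third bound shows that different concatenations give different points. So $f^N$ on $X$ is conjugate to the full shift on two symbols.

The first two bounds show that at each time the shadowing orbit lies in the appropriate disc $D_j$ or $B(y_i,k^{-A})$. These discs miss $\Gamma$ and do not depend on the choice of signs. So all points of $X$ have the same itinerary.

Finally, the orbits of $X$ stay close to $\Lambda'$, so they are hyperbolic with local manifolds of uniform size. They pass close to $\Lambda$, so $X$ is related to $p$ and lies in $H(p)$. ∎

**Remark 4.11.** This proof uses only $M$ derivatives of the boundary arcs, where $M$ depends on the map but not on the partition.

## 4.5 The measure of maximal entropy

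To prove Theorem 3.3 we attach typical pasts and futures to a pair of orbits from the hidden horseshoe. The first step is an analogue of Corollary 4.9 for invariant measures.

**Lemma 4.12.** Let $\mu$ be a compactly supported ergodic measure with entropy $h>0$, and let $\delta>0$. For $\mu$-almost every $x$ we have $\operatorname{dist}(f^jx,\Gamma)\ge e^{-\delta|j|}$ for all but finitely many $j$.

*Proof.* It is enough to treat $j>0$ and a single arc $\gamma$. Put $n=\lfloor\delta'j\rfloor$, where $\delta'\in(0,1)$ is so small that two points near the support, at distance at most $e^{-\delta j}$, remain within $e^{-\delta j/2}$ for $n$ steps in each direction. Put $\epsilon=\delta'h/8$. We say that two points are *$r$-close on* a time interval if their orbits stay within $r$ during it. For sufficiently small $r$ we use three known facts.

1. (Yomdin 1987, Gromov 1987) For $y$ in the support, the set of $t$ such that $\gamma(t)$ is $2r$-close to $y$ on $[0,n)$ is covered by $Ce^{\epsilon n}$ intervals, in each of which all the points $\gamma(t)$ are $r$-close on $[0,n)$. The same holds for $[-n,0)$.
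2. (Brin & Katok 1983) Outside a set whose measure tends to $0$ with $r$, the points that are $2r$-close to $x$ on $[0,k)$ have measure at most $e^{-k(h-\epsilon)}$ for all $k\ge k_0$.
3. (Shields 1996, Chapter I) Fix a finite partition of the support with diameter at most $r$. Among its names of large length $k$, at most $e^{k(h+\epsilon)}$ have the blocks of a suitable fixed length occurring with nearly their $\mu$-frequencies. We call these names *typical*.

By the ergodic theorem, for almost every $x$ and all large $j$, the names of $x$ on $[0,j-n)$, $[j-n,j)$ and $[j,j+n)$ are typical. Let $E_j$ be the set of $x$ that have these three names typical, satisfy fact 2, and have $|f^jx-\gamma(t)|<e^{-\delta j}$ for some $t=t(x)$.

Apply fact 1, in both time directions, to one representative of each typical name of length $n$. The endpoints of all the resulting intervals cut $[0,1]$ into at most $Ce^{n(h+2\epsilon)}$ pieces, where we count each endpoint as a piece. For $x\in E_j$, the piece containing $t(x)$ lies in one of the forward intervals and in one of the backward intervals.

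So two points of $E_j$ with the same piece, and the same name on $[0,j-n)$, are $2r$-close on $[0,j+n)$. Therefore
$$\mu(E_j)\le Ce^{n(h+2\epsilon)}\,e^{(j-n)(h+\epsilon)}\,e^{-(j+n)(h-\epsilon)}\le Ce^{-nh+4\epsilon j}.$$
This is summable in $j$. We apply the Borel–Cantelli lemma and then let $r\to0$. ∎

We also need the following coding theorem.

**Theorem 4.13.** (Sarig 2013, Buzzi, Crovisier & Sarig 2022) Let $H(p)$ be a homoclinic class of positive entropy for a $C^\infty$ diffeomorphism of a closed surface. Then $H(p)$ carries a unique measure $\mu$ of maximal entropy. For each $\chi>0$ there are an irreducible countable state Markov shift $(\Sigma,S)$ and a Hölder map $\pi:\Sigma\to H(p)$, with $\pi\circ S=f\circ\pi$, such that

1. $\pi$ is finite-to-one on the set $\Sigma^\#$ of sequences in which some symbol recurs infinitely often in the future, and some symbol does so in the past;
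2. each ergodic measure on $H(p)$ with entropy above $\chi$ is the image of an ergodic measure on $\Sigma$ with the same entropy;
3. at each point of $\pi(\Sigma)$ the stable and unstable manifolds are transverse $C^1$ curves.

*Proof.* See Buzzi, Crovisier & Sarig (2022, Theorem 2 and Section 3). ∎

*Proof of Theorem 3.3.* Let $\mathcal P$ be piecewise smooth, and let $X$ be as in Definition 3.1. Let $\nu$ be the ergodic measure on the orbit of $X$ given by fair coin tossing, which has entropy $(\log2)/N$. Apply Theorem 4.13 with a smaller $\chi$, and let $\hat\mu$ and $\hat\nu$ be lifts of $\mu$ and $\nu$.

Finite-to-one factors preserve entropy, so $\hat\mu$ has maximal entropy on $\Sigma$. It is therefore a Markov measure of full support (Gurevich 1970). Fix $\theta$ such that sequences agreeing at times $|i|\le n$ have images within $C\theta^n$.

**Step 1. Good exits and entrances.** Fix a symbol $v$ of positive $\hat\nu$-measure. Conditionally on $\omega_0=v$, draw a past $\omega^-$ from $\hat\nu$ and, independently, a future $\omega^+$ from $\hat\mu$. Neither law has atoms, and the joined sequence lies in $\Sigma^\#$ almost surely. Let $x$ be its image under $\pi$.

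We claim that almost surely $x\notin f^{-j}\Gamma$ for every $j$. Fix one arc of $f^{-j}\Gamma$, whose endpoints have probability zero. Given $\omega^+$, the point $x$ lies on a fixed stable manifold. This crosses the arc transversally at countably many points, and they account for only countably many pasts. So the event that $x$ is such a crossing is null. The same holds for the unstable manifold, by conditioning on $\omega^-$. The arc cannot be tangent to both manifolds at $x$, so the claim follows.

The backward orbit of $x$ converges to the orbit of $X$, which is at a positive distance from $\Gamma$. The forward orbit is within $C\theta^j$ of a $\mu$-typical orbit. By Lemma 4.12, almost surely there is $c>0$ such that
$$\operatorname{dist}(f^jx,\Gamma)\ge c\,\theta^{\max(j,0)}\qquad\text{for all }j\in\mathbb Z. \tag{9}$$
Call a past ending in $v$ *good* if (9) holds for a set of futures of positive $\hat\mu$-measure. Define good futures in the same way with time reversed. We fix $c$ so small that the good pasts and the good futures both have positive $\hat\nu$-measure.

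**Step 2. A pair of sequences.** Fix $r_0>0$, smaller than the distance from the orbit of $X$ to $\Gamma$, such that the Bowen balls of radius $r_0$ and length $l$ have $\nu$-measure tending uniformly to zero as $l\to\infty$. Choose $k$ with $C\theta^k<r_0$.

Let $E$ be a subset of $\pi^{-1}X$ of positive $\hat\nu$-measure on which the symbols at times $|i|\le k$ are constant. By ergodicity, $E'=E\cap S^{-l}E$ has measure at least $\hat\nu(E)^2/2$ for infinitely many $l$. We take such an $l$ so large that this exceeds the measure of every Bowen ball of radius $r_0$ and length $l$.

Choose $\omega\in E'$ whose past up to time $n$ is good for infinitely many $n>0$, and whose future from time $-n'$ is good for infinitely many $n'>0$. Almost every point of $E'$ will do. By the choice of $l$ there is $\omega''\in E'$ such that the orbits of $\pi(\omega)$ and $\pi(\omega'')$ are more than $r_0$ apart at some time in $[0,l]$.

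Let $\omega'$ agree with $\omega''$ on $[0,l]$ and with $\omega$ elsewhere. The orbit of $\pi(\omega')$ is within $C\theta^k$ of that of $\pi(\omega'')$ on $[0,l]$, and of that of $\pi(\omega)$ elsewhere. Both $\pi(\omega)$ and $\pi(\omega'')$ lie in $X$. So $\pi(\omega')$ and $\pi(\omega)$ are distinct points with the same itinerary, and their orbits miss $\Gamma$.

**Step 3. A pair of sets of positive measure.** Take $n$ and $n'$ large, as in Step 2. Let $Y$ be the set of sequences that agree with $\omega$ on $[-n',n]$, continue after time $n$ with one of the futures allowed by (9), and arrive at time $-n'$ from one of the corresponding pasts. The Markov property gives $\hat\mu(Y)>0$.

For $\upsilon\in Y$, let $\upsilon'$ be obtained by replacing the symbols on $[0,l]$ with those of $\omega'$. This substitution multiplies $\hat\mu$ by a positive constant.

For $j\ge0$, changing the symbols of $\upsilon$ before time $-n'$ to those of $\omega$ moves $f^j\pi(\upsilon)$ by at most $C\theta^{j+n'}$. So when $n'$ is large, (9) gives
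$$\operatorname{dist}(f^j\pi(\upsilon),\Gamma)\ge\tfrac c2\,\theta^{\max(j-n,0)}\qquad(j\ge0).$$
A symmetric bound holds for $j\le0$. On the other hand $|f^j\pi(\upsilon)-f^j\pi(\upsilon')|\le C\theta^{|j|-l}$. There is therefore $j_0$, independent of large $n$ and $n'$, such that the two points lie in the same cell whenever $|j|>j_0$.

For $|j|\le j_0$ the two points are as close as we like to $f^j\pi(\omega)$ and $f^j\pi(\omega')$, once $n$ and $n'$ are large. By Step 2 they are then distinct and lie in the same cell.

Thus $\pi(\upsilon)$ and $\pi(\upsilon')$ are distinct points with the same itinerary for every $\upsilon\in Y$. Any set of full $\mu$-measure contains both of them for almost every $\upsilon\in Y$. So $\mathcal P$ is not generating for $\mu$. ∎

# 5 Conclusions and Future Work

We have shown that piecewise smooth generating partitions fail to exist on an open and dense subset of every area contracting Newhouse interval. This applies to an open set of Hénon maps, so the question in Section 1.1 has a negative answer whether "typical" is understood in the sense of category or of measure. Adding more cells does not help, and neither does ignoring a null set for the measure of maximal entropy.

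Our results do not decide the single parameter $(1.4,0.3)$, nor the attractors of Benedicks & Carleson (1991). In a Newhouse interval the homoclinic class need not carry an SRB measure (Kiriki, Li & Soma 2010), and we make no claim about such measures. Finding a set $T$ as in Theorem 4.5 inside a Benedicks–Carleson attractor would be a natural next step.

We also do not exclude generating partitions with rough boundaries, so a purely topological form of the Grassberger–Kantz proposal is untouched. The set $T$ lies on a $C^1$ curve but on no countable union of $C^2$ curves, while Lemma 4.8 uses many derivatives. It would be interesting to find the exact regularity at which generating partitions cease to exist.
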